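\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\rank}{rank}

\title{Classifying Almost Convexity in Torus Bundles and Two-step Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

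\begin{document}
\maketitle

\begin{abstract}
Let $G=\Z^N\rtimes_A\Z$ be the fundamental group of a torus bundle over the circle. For every $A\in GL(N,\Z)$ and every finite generating set, we decide whether $G$ is almost convex in the sense of Cannon, and whether it satisfies the weaker condition of Po\'enaru. Neither answer depends on the generating set. Cannon's condition holds exactly when $A^k-I$ has rank at most one for some $k\geq1$, and Po\'enaru's holds exactly when all eigenvalues of $A$ are roots of unity. The classification extends to all finitely generated virtually abelian-by-cyclic groups. We also show that a nilpotent group of class at most two is almost convex for every generating set if and only if it is virtually $\Z^m$ or $H\times\Z^m$, where $H$ is the integer Heisenberg group.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group with a finite symmetric generating set $S$. We write $|g|$ for word length, $d$ for the path metric on the Cayley graph, and $B(n)$ for the closed metric ball of radius $n$ about the identity. The shape of these balls can change with $S$, so statements about it are usually proved one generating set at a time. This paper is about the convexity of balls. We show that for torus bundle groups the dependence on $S$ disappears, and that the answer can be read off from the monodromy.

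\subsection{Almost Convexity}
Define the \emph{convexity function} $\chi(n)=\chi_{\Gamma,S}(n)$ to be the least number with the following property: for each $r\leq n$, any two elements of length $r$ at distance at most $2$ are joined inside $B(r)$ by a path of length at most $\chi(n)$. Clearly $\chi(n)\leq 2n$. The pair $(\Gamma,S)$ is \emph{almost convex} if $\chi$ is bounded \cite{Ca}. It satisfies \emph{Po\'enaru's condition} $P(2)$ if $\chi(n)=o(n)$ \cite{Po,EH}. Throughout, $H$ is the three-dimensional integer Heisenberg group and $m\geq0$ is an integer.

\begin{thm}\label{main1}
Let $\Gamma$ be a finitely generated virtually abelian-by-cyclic group, and let $S$ be any finite generating set.
\begin{enumerate}
\item If $\Gamma$ is virtually $\Z^m$ or virtually $H\times\Z^m$, then $\chi$ is bounded.
\item If $\Gamma$ is virtually nilpotent but not as in $(1)$, then $\chi$ is unbounded and $\chi(n)=o(n)$.
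\item If $\Gamma$ is not virtually nilpotent, then there is $c>0$ with $\chi(n)\geq cn$ for all large $n$.
\end{enumerate}
\end{thm}

\begin{corollary}\label{cor}
Let $A\in GL(N,\Z)$ and let $S$ be any finite generating set of $G=\Z^N\rtimes_A\Z$. Then $(G,S)$ is almost convex if and only if $\rank(A^k-I)\leq1$ for some $k\geq1$. It satisfies Po\'enaru's condition if and only if every eigenvalue of $A$ is a root of unity.
\end{corollary}

The groups in case (1) also answer a question about a second class of groups, in which almost convexity does depend on the generating set.

\begin{thm}\label{main2}
A finitely generated nilpotent group of class at most two is almost convex with respect to every finite generating set if and only if it is virtually $\Z^m$ or virtually $H\times\Z^m$.
\end{thm}

\begin{rmk}
The groups in case (2) separate the conditions of Cannon and Po\'enaru as strongly as possible: one fails for every generating set and the other holds for every generating set. Examples arise when $A$ is unipotent with one Jordan block of size three, or with two blocks of size two. Theorem \ref{main2}, applied to $H\times H$, shows that almost convexity for all generating sets is not preserved by direct products. We do not settle the analogue of Theorem \ref{main2} in higher class, and we do not find the exact order of $\chi$ in case (2).
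\end{rmk}

\subsection{Background}
Cannon introduced almost convexity as a condition under which the Cayley graph can be built by a local algorithm. Hyperbolic groups and virtually abelian groups satisfy it for all generating sets \cite{Ca}. Shapiro proved it for $H$ with its standard generators \cite{Sh}, and Shapiro and Stein found an almost convex generating set for every closed \textbf{Nil} manifold group \cite{SS}. Duchin and Shapiro proved that $H$ is almost convex for all generating sets \cite{DS}. Theorem \ref{main1}(1) extends their result to products with $\Z^m$ and to all finite extensions. Thiel showed that the property can depend on the generating set, and that it fails for the standard generators of the higher Heisenberg groups \cite{Th}.

Cannon, Floyd, Grayson and Thurston proved that \textbf{Sol} lattices are not almost convex for any generating set \cite{CFGT}, and Funar showed that they also fail Po\'enaru's condition \cite{Fu}. Miller and Shapiro treated the solvable Baumslag--Solitar groups \cite{MS}, and Warshall treated hyperbolic monodromy and other groups with a suitable pair of valuations \cite{W1,W2}. Bregman \cite{Br} proved that $\Z^N\rtimes_A\Z$ is never almost convex when $A\in SL(N,\Z)$ has an eigenvalue off the unit circle. Theorem \ref{main1}(3) is a quantitative form of these results. All of them rely on exponential distortion, so they do not apply to the remaining torus bundles, which are virtually nilpotent.

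We use several ideas from this literature. Exchanging an upward and a downward excursion comes from \cite{CFGT}, and the use of two valuations from \cite{W2}. Words with real exponents are due to Stoll \cite{St}, and the description of Heisenberg geodesics by convex polygons is developed in \cite{Sh,DM,DS}. Decomposing paths into cycles of a Schreier graph is a standard device, used for instance in \cite{Bo}. That bounded additive errors do not affect almost convexity is observed in \cite[Lemma 4]{SS}. Section \ref{twoplanes} adapts Thiel's example.

\subsection{Outline}
Section \ref{prelim} contains general facts, including Po\'enaru's condition for all virtually nilpotent groups. The rest of the paper has two parts.

\textbf{Part I} proves Theorem \ref{main1}(1). In Section \ref{model} we approximate balls, up to a bounded error, by the intersection of two regions in a Lie group. In Section \ref{connect} we connect nearby points within each region using the Brunn--Minkowski inequality, and combine the two connections by a topological argument.

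\textbf{Part II} contains the obstructions. Section \ref{descent} shows that a small convexity function lets one shorten a path at any height that it crosses, and deduces Theorem \ref{main1}(3). Section \ref{unip} applies this to extremal elements for unipotent monodromy. Section \ref{classtwo} constructs the generating sets needed for Theorem \ref{main2}.

The letter $C$ denotes a positive constant whose value may change from line to line.

\section{Preliminaries}\label{prelim}

\subsection{Paths in balls}
We first record a quantitative form of Cannon's observation that it is enough to consider pairs at distance two.

\begin{lemma}\label{push}
If $|g|,|g'|\leq n$ and $d(g,g')\leq k$, then $g$ and $g'$ are joined in $B(n)$ by an edge path that stays within distance $k+k\chi(n+k)$ of $g$.
\end{lemma}

\begin{proof}
A geodesic from $g$ to $g'$ lies in $B(n+k)$. An edge path from $g$ to $g'$ in $B(r+1)$, with $r\geq n$, leaves $B(r)$ only along subpaths of one or two edges whose endpoints have length $r$. Replace each of these by a path in $B(r)$ of length at most $\chi(r)$. Doing this $k$ times gives the required path.
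\end{proof}

\begin{proposition}\label{poenaru}
If $\Gamma$ is virtually nilpotent, then $\chi(n)=o(n)$ for every finite generating set.
\end{proposition}

\begin{proof}
By Pansu's theorem \cite{Pa}, the Cayley graph with metric $d/n$ converges, in the pointed Gromov--Hausdorff sense, to a Carnot group with a proper geodesic metric. Its dilations $\delta_s$ fix the base point, multiply distances by $s$, and depend continuously on $s$.

Consider pairs $g_n,g_n'$ of length $n\to\infty$ at distance at most $2$. Along a subsequence, geodesics to these points converge to geodesics $\gamma,\gamma'$ of length $1$ with a common endpoint. Fix $0<r<1$. Choose $s<1$ so that $\delta_s$ moves each of $\gamma(1-r)$ and $\gamma'(1-r)$ by less than $r/2$. Travel from $\gamma(1-r)$ to $\delta_s\gamma(1-r)$ along a geodesic, follow $\delta_s\gamma$ to its end, go back along $\delta_s\gamma'$ to $\delta_s\gamma'(1-r)$, and then travel to $\gamma'(1-r)$. This path has length at most $3r$ and lies in a ball of radius less than $1$.

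Approximating finitely many closely spaced points on it gives, for large $n$, a path in $B(n)$ of length at most $4rn$. Together with the final segments of the two geodesics, this joins $g_n$ to $g_n'$ in $B(n)$ with length at most $7rn$. Since $r$ was arbitrary, the result follows.
\end{proof}

\subsection{Finite index subgroups}
We write the abelian group $K$ below additively.

\begin{lemma}\label{reduce}
Let $\Gamma$ be finitely generated and virtually abelian-by-cyclic, but not virtually $\Z^m$ or $H\times\Z^m$. Then $\Gamma$ has a finite index subgroup $G=K\rtimes\langle t\rangle$, with $K$ abelian and $t$ of infinite order acting by $A$, such that one of the following holds.
\begin{enumerate}
\item[(E)] There are a field $F$ with absolute values $|\cdot|_1,|\cdot|_2$, an element $\alpha\in F$ with $|\alpha|_1>1>|\alpha|_2$, and a nonzero homomorphism $f:K\to F$ with $f(Av)=\alpha f(v)$.
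\item[(U)] $K=\Z^N$, $A$ is unipotent, and $\rank(A-I)\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gamma$ is not virtually abelian, it has a finite index subgroup $K\rtimes\langle t\rangle$ with $K$ a finitely generated $\Z[T^{\pm1}]$-module, where $T$ acts as $A$. For a prime ideal containing the annihilator of $K$, let $F$ be its residue field and $\alpha$ the image of $T$. Nakayama's lemma gives a nonzero $f:K\to F$ with $f(Av)=\alpha f(v)$.

Suppose some such $\alpha$ is not a root of unity. If it is transcendental over the prime field, use the places at $\infty$ and $0$. If it is an algebraic number, use Kronecker's theorem and the product formula. In both cases (E) holds.

Otherwise some $T^k-1$ lies in each of the finitely many minimal primes over the annihilator, so a power of it kills $K$. Then $K$ is a finitely generated abelian group. After passing to finite index, $K=\Z^N$ and $A$ is unipotent. If $\rank(A-I)\leq1$, then $(A-I)^2=0$ and $G$ is virtually $\Z^{N+1}$ or $H\times\Z^{N-2}$. So (U) holds.
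\end{proof}

\subsection{The isoperimetric inequality}
We need the following classical result of Wulff and Busemann; see \cite{Bu,DM,Sc}.

\begin{thm}\label{wulff}
Let $Q\subset\R^2$ be a compact convex neighborhood of $0$, with support function $h_Q$. Every closed Lipschitz curve $\sigma$ of signed area $a$ satisfies
\[\int h_Q(\sigma')\geq 2\sqrt{\area(Q)\,|a|}.\]
Equality holds for $\partial Q$ turned through a right angle and suitably oriented. If $Q=-Q$ and $a\neq0$, equality holds only for translates of dilates of this curve, traversed once.
\end{thm}

\bigskip
\begin{center}\Large\textbf{Part I: Almost Convex Groups}\end{center}

\section{A Polygonal Model}\label{model}

In this part $\Gamma$ contains $G\cong H\times\Z^m$ with finite index. Put $W=\R^2\oplus\R^m$. For $w\in W$, let $\bar w$ be its component in $\R^2$, and set $\omega(w,w')=\det(\bar w,\bar w')$. We regard $G$ as a lattice in the group $L=W\times\R$ with product
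\[(w,z)(w',z')=\left(w+w',\ z+z'+\tfrac12\omega(w,w')\right).\]
Writing $w(g)$ for the $W$-coordinate of $g$, we have
\begin{equation}\label{conj}
h^{-1}gh=g\cdot\big(0,\omega(w(g),w(h))\big).
\end{equation}

\subsection{Cycles and real words}
Choose a representative of each right coset of $G$, with $1$ representing $G$. Let $\cC$ be the finite set of based, oriented closed paths of positive length in the Schreier graph of $G\backslash\Gamma$ that repeat no vertex except at their ends. Suppose $c\in\cC$ has length $|c|$ and label $\sigma$, and starts at the coset represented by $r$. Put $g_c=r\sigma r^{-1}\in G$ and write $g_c=(|c|w_c,|c|z_c)$. Then $|g_c^j|\leq j|c|+C$ for $j\geq0$. Reversing $c$ negates $(w_c,z_c)$.

For real $a\geq0$ put $c^a=(aw_c,az_c)$. A \emph{real word} is a finite product of such blocks, and we use the same symbol for its value in $L$. Its \emph{multiplicity} $\mu\in\R_{\geq0}^{\cC}$ records the total exponent of each $c$. Define
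\[|\mu|=\sum\mu_c,\qquad w(\mu)=\sum\mu_cw_c,\qquad \beta(\mu)=\sum\mu_cz_c,\qquad p(\mu)=\sum\mu_c|\bar w_c|.\]
We apply this notation to real words as well, and call $|\mu|$ the length. By \eqref{conj}:
\begin{equation}\label{insert}
\text{inserting $c^a$ anywhere in $u$ gives $u\,c^a\,(0,\zeta)$, with $|\zeta|\leq a|\bar w_c|\,p(u)$.}
\end{equation}

\begin{lemma}\label{erase}
Every $g\in G$ equals $u\cdot(0,\zeta)$ for a real word $u$ of length at most $|g|$, with $|\zeta|\leq Cp(u)$. In particular, the $w_c$ span $W$.
\end{lemma}

\begin{proof}
Read a geodesic word for $g$ as a closed path in the Schreier graph, and erase each cycle at the moment it closes. The part not erased is always an embedded path, so it has bounded length, and it is empty at the end. Hence $g=\prod_j h_jg_{c_j}h_j^{-1}$, where the $h_j$ lie in a fixed finite subset of $G$ and $\sum|c_j|=|g|$. Now apply \eqref{conj}.
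\end{proof}

Let $\Ar(\mu)$ be the area of the convex polygon whose edge vectors, taken counterclockwise, are the $\mu_c\bar w_c$ together with the chord $-\overline{w(\mu)}$. This is continuous in $\mu$. Fix a cyclic order on $\cC$ in which the nonzero $\bar w_c$ turn once counterclockwise. For $w\in W$, cut this order at the direction of $-\bar w$, or anywhere if $\bar w=0$. Let $u(\mu,w)$ be the real word $\prod c^{\mu_c}$ in the resulting linear order.

\begin{lemma}\label{polygon}
\begin{enumerate}[(a)]
\item A real word of multiplicity $\mu$ has value $(w(\mu),z)$ with $|z-\beta(\mu)|\leq\Ar(\mu)$. The upper bound on $z$ is attained by $u(\mu,w(\mu))$, and the lower bound by the same word read backwards.
\item The function $\sqrt{\Ar}$ is concave on each set where $w(\mu)$ is constant.
\item For every $C_1$ there is $\nu\in\R_{\geq0}^\cC$ with $w(\nu)=0$, $\beta(\nu)=0$, and $\Ar(\mu+\nu)\geq\Ar(\mu)+C_1p(\mu)$ for all $\mu$.
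\end{enumerate}
\end{lemma}

\begin{proof}
The number $z-\beta(\mu)$ is the signed area of the planar path closed up by its chord. Interchanging consecutive runs of edges with sums $a,b$ changes the area by $-\det(a,b)$. So in an ordering of largest area no triple of vertices is negatively oriented, and the polygon is convex. This proves (a).

When the chords agree, a convex combination of multiplicities corresponds to the Minkowski combination of the polygons. Thus (b) is the Brunn--Minkowski inequality.

For (c), let all entries of $\nu$ equal one large number. Then $w(\nu)$ and $\beta(\nu)$ vanish by symmetry, and the polygon of $\nu$ contains a disc of radius $C_1$. The polygon of $\mu+\nu$ is the Minkowski sum of those of $\mu$ and $\nu$. The polygon of $\mu$ has perimeter at least $p(\mu)$, so Steiner's formula gives the claim.
\end{proof}

\subsection{Comparison with the word metric}
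For real $n\geq0$ define closed subsets of $L$ by
\begin{align*}
U_n&=\{(w(\mu),z): |\mu|\leq n,\ z\leq\beta(\mu)+\Ar(\mu)\},\\
V_n&=\{(w(\mu),z): |\mu|\leq n,\ z\geq\beta(\mu)-\Ar(\mu)\}.
\end{align*}
Their union $\{w(\mu):|\mu|\leq n\}\times\R$ is convex. Their intersection $D_n$ is our model of the ball.

\begin{lemma}\label{compare}
There are a constant $C$ and a compact set $\Omega_0\subset L$ with the following properties. Every $g\in G$ lies in $D_{|g|+C}$. Every point of $D_n$ lies in $g\Omega_0$ for some $g\in G$ with $|g|\leq n+C$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{erase} and Lemma \ref{polygon}(a),(c).

Let $(w,z)\in D_n$, and take multiplicities witnessing membership in $U_n$ and in $V_n$. On the segment between them there is a $\mu$ with $|z-\beta(\mu)|\leq\Ar(\mu)$, by continuity. Reversing an initial segment of $u(\mu,w)$ of increasing length moves the last coordinate continuously from one extreme to the other. Hence $(w,z)$ is the value of a real word of length at most $n$ with at most $|\cC|+1$ blocks.

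Round the exponent of each block $c^a$ down to a multiple of $|c|$. This gives $g_1\in G$, written as a bounded product of powers of the $g_c$. By \eqref{insert}, $g_1^{-1}(w,z)$ is a bounded element times $(0,\zeta)$, with $|\zeta|\leq C(p(\mu)+1)$.

If $p(\mu)$ is below a suitable constant, we are done. Otherwise some block is $g_c^k$ with $\bar w_c\neq0$ and $k\geq p(\mu)/C$. Choose $h$ from a fixed finite subset of $G$ so that $\theta=\omega(w(g_c),w(h))$ has the sign of $\zeta$ and $k|\theta|\geq|\zeta|$. Conjugating $j$ of the $k$ letters by $h$ multiplies $g_1$ by $(0,j\theta)$, so a suitable $j$ removes $\zeta$ up to a bounded error. The resulting word still has boundedly many blocks, so it represents an element of length at most $n+C$.
\end{proof}

\section{Connectivity and the Proof of Theorem \ref{main1}(1)}\label{connect}

The main point is to treat the two regions separately.

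\begin{lemma}\label{key}
For every compact $\Omega\subset L$ there is a compact $\Omega'\subset L$ such that the following holds for all $n$. If $g,g'\in U_n$ and $g^{-1}g'\in\Omega$, then $g$ and $g'$ are joined by a path in $U_n\cap g\Omega'$. The same holds for $V_n$.
\end{lemma}

We deduce the theorem first.

\begin{proof}[Proof of Theorem \ref{main1}(1)]
The virtually abelian case is Cannon's \cite{Ca}, so let $\Gamma$ be as in Section \ref{model}.

Suppose $g,g'\in D_n$ and $g^{-1}g'\in\Omega$. We claim that they lie in a connected subset of $D_n\cap g\Omega'$, where we take $\Omega'$ convex. Join them by one path in $U_n$ and one in $V_n$. Left translations are affine, so the straight-line homotopy between these paths maps a square into the convex set $(U_n\cup V_n)\cap g\Omega'$. The preimages $E$ of $U_n$ and $E'$ of $V_n$ are closed and cover the square. The bottom side lies in $E$, the top side in $E'$, and both vertical sides in $E\cap E'$. If no connected subset of $E\cap E'$ met both vertical sides, then by plane separation some path from the bottom to the top would avoid $E\cap E'$. That path would be a disjoint union of two nonempty closed sets, which is impossible. This proves the claim.

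Now let $\gamma,\gamma'\in\Gamma$ have length $n$ and distance at most $2$. Let $j$ be a large constant. If $n\leq j$, connect them through the identity. Otherwise go back $j$ steps along geodesics, and then move a bounded distance to elements $g,g'\in G$. By Lemma \ref{compare} these lie in $D_{n-j+C}$. The claim gives a chain of points from $g$ to $g'$ in $D_{n-j+C}$, with arbitrarily small steps, that stays within a bounded region about $g$.

Replace each point of the chain by a nearby element of $G$, using Lemma \ref{compare}. These elements have length at most $n-j+C$ and consecutive ones are at distance at most $C$, where $C$ does not depend on $j$. For $j$ large, the geodesics between them lie in $B(n)$. We have joined $\gamma$ to $\gamma'$ in $B(n)$ within a bounded distance of $\gamma$. After removing loops, the path has bounded length.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
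The automorphism of $L$ that reflects $\R^2$ and negates $z$ turns $V_n$ into a set of the form $U_n$, so it suffices to treat $U_n$. Constants may now depend on $\Omega$.

Write $g=(w,z)$ and $g'=(w',z')$. For $q\in L$, let $\eta(q)$ be the last coordinate of $g^{-1}q$. Choose $\mu$ to maximize $\beta+\Ar$ subject to $|\mu|\leq n$ and $w(\mu)=w$, and choose $\mu'$ in the same way for $w'$. Then $\eta(u(\mu,w))\geq0$ and $\eta(u(\mu',w'))\geq-C$. In Steps 1--3 we deform $u(\mu',w')$ continuously to $u(\mu,w)$ through real words $u$ of length at most $n+C$ that satisfy
\begin{equation}\label{adm}
|w(u)-w|\leq C,\qquad \eta(u)\geq-C(p(u)+1).
\end{equation}
Step 4 removes the errors.

\textbf{Step 1:} Changing the endpoint.

Choose a bounded $\nu\in\R_{\geq0}^\cC$ with $w(\nu)=w-w'$, and put $\mu''=\mu'+\nu$. By \eqref{insert}, the words $u(\mu'+s\nu,w')$ with $0\leq s\leq1$ satisfy \eqref{adm}.

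\textbf{Step 2:} Moving the cut.

We pass from $u(\mu'',w')$ to $u(\mu'',w)$ by a continuous cyclic shift. Moving a piece $c^a$ from the beginning of the word to the end changes the last coordinate by $a\,\omega(w,w_c)$, by \eqref{conj}. As the cut travels once around, starting from that of $u(\mu'',w)$, these increments are first nonpositive and then nonnegative. So from any cut we can reach the cut of $u(\mu'',w)$, in one direction or the other, without decreasing $\eta$. This preserves \eqref{adm}. In particular
\[\beta(\mu'')+\Ar(\mu'')\geq z-e,\qquad\text{where } e=C(p(\mu'')+1).\]

\textbf{Step 3:} Changing the multiplicity.

Call $c$ \emph{null} if $\bar w_c=0$. The null entries of $\mu$ do not affect $\Ar$. They therefore maximize $\beta$ subject to the linear constraints left by the other entries, and the same is true of $\mu'$. The other entries have total size at most $Cp(\mu)$ and $Cp(\mu')$ respectively. The value of a linear program is a piecewise linear, hence Lipschitz, function of its right-hand side. It follows that
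\[|\beta(\mu)-\beta(\mu'')|\leq C(p(\mu)+p(\mu'')+1).\]
Put $a=\max\{z-\beta(\mu),0\}$ and $a''=\max\{z-e-\beta(\mu''),0\}$. Then $a\leq\Ar(\mu)$, $a''\leq\Ar(\mu'')$, and $|a-a''|\leq C(p(\mu)+p(\mu'')+1)$. For $\mu_s=(1-s)\mu+s\mu''$, Lemma \ref{polygon}(b) gives
\[\Ar(\mu_s)\geq\big((1-s)\sqrt a+s\sqrt{a''}\big)^2\geq(1-s)a+sa''-s(1-s)|a-a''|.\]
Since $p$ is linear,
\[\beta(\mu_s)+\Ar(\mu_s)\geq z-se-s(1-s)|a-a''|\geq z-C(p(\mu_s)+1).\]
Thus the words $u(\mu_s,w)$ satisfy \eqref{adm}.

\textbf{Step 4:} Truncating.

Fix a value $C_1$ of the constant in \eqref{adm}. Let $u^T$ be the word $u$ with its last $T$ units of length deleted, or the empty word if $u$ is shorter than $T$. By Lemma \ref{polygon}(a),(c), there is a constant $T$ such that
\[q(u)=u^T\cdot(0,C_1p(u^T))\in U_n\]
for every $u$ in our family. The deleted part is bounded, so $w(u^T)-w$ is bounded and $\eta(q(u))\geq-R$ for a constant $R$. For the two end words of the family, all the truncations $u^\tau$ with $0\leq\tau\leq T$ lie in $U_n$. After enlarging $R$, these also have $\eta\geq-R$.

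Taking $W$-coordinates, we obtain a continuous path $w_s$ from $w$ to $w'$ that stays a bounded distance from $w$. Over each $w_s$ there is a point of $U_n$ with $\eta\geq-R$. Since $U_n$ is closed under decreasing the last coordinate, the path $g\cdot(w_s-w,-R)$ lies in $U_n$. For $R$ large, vertical segments in $U_n$ join its ends to $g$ and $g'$.
\end{proof}

\bigskip
\begin{center}\Large\textbf{Part II: Obstructions}\end{center}

\section{Shortening at a Prescribed Height}\label{descent}

In this section and the next, $G=K\rtimes\langle t\rangle\leq\Gamma$ is as in Lemma \ref{reduce}. Lengths are measured in $\Gamma$. The \emph{height} of $kt^h\in G$ is $h$. A choice of right coset representatives, including $1$, gives a left $G$-equivariant retraction $\Gamma\to G$ that moves points a bounded distance.

Let $v\in K$ with $|v|\leq n$. Take a path of $n$ steps from $1$ to $v$, allowing pauses. Extend it periodically and retract it to $G$. The result is a sequence $g_i=k_it^{h_i}$, $i\in\Z$, with
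\[g_0=1,\qquad g_{i+n}=vg_i,\qquad |g_i^{-1}g_j|\leq|i-j|+C.\]
We call it an \emph{$n$-track} of $v$. Its heights are periodic, and
\begin{equation}\label{digits}
|h_{i+1}-h_i|\leq C,\qquad v=\sum_{i=0}^{n-1}A^{h_i}x_i,
\end{equation}
where the elements $x_i=A^{-h_i}(k_{i+1}-k_i)$ lie in a fixed finite subset of $K$.

\begin{lemma}\label{shorten}
There is a constant $D$ with the following property. Suppose $v$ has an $n$-track, and $c$ is an integer with $\min h_i+D\leq c\leq\max h_i-D$. Then there is $x\in K$ with
\[|x|\leq D\chi(n+D)+D\qquad\text{and}\qquad|A^{-c}v+x|\leq n-1.\]
\end{lemma}

\begin{proof}
Replace $g_i$ by $t^{-c}g_i$ and $v$ by $A^{-c}v$. We may then assume $c=0$; the condition $g_0=1$ will not be used. Let $j$ be a constant to be chosen, and take $D$ large compared with $j$. Let $i$ be the first index after a maximum of the height at which $h_i\leq0$. Then $h_i$ is bounded, $h_{i-j}>0$, and $n\geq j$. Put
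\[p_+=k_i^{-1}g_{i+n-j}=t^{h_i}g_i^{-1}g_{i+n-j}.\]
This element has positive height and length at most $n-j+C$. Because $K$ is abelian, $v^{-1}p_+=k_i^{-1}g_{i-j}$, and this has length at most $j+C$. Starting from a minimum of the height gives an element $p_-$ of negative height with the same bounds.

By Lemma \ref{push}, $p_+$ and $p_-$ are joined in $B(n-j+C)$ by a path that stays within $D\chi(n+D)+D/2$ of $v$. The height changes sign along the retraction of this path to $G$, so the path passes within distance $C$ of some $v+x\in K$. Hence $|v+x|\leq n-j+C$. Here $C$ does not depend on $j$, so we may choose $j\geq C+1$.
\end{proof}

\begin{proposition}\label{expo}
In case \textup{(E)} there is $c_0>0$ with $\chi(n)\geq c_0n$ for all large $n$.
\end{proposition}

\begin{proof}
For $v\in K$ with $f(v)\neq0$, put
\[b(v)=\frac{\log|f(v)|_1}{\log|\alpha|_1},\qquad a(v)=\frac{\log|f(v)|_2}{\log|\alpha|_2},\qquad\Phi(v)=b(v)-a(v).\]
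Then $\Phi(Av)=\Phi(v)$. Let $\Phi_n$ be the maximum of $\Phi$ over $|v|\leq n$. The elements $A^jx+A^{-j}x$, for a fixed $x$ with $f(x)\neq0$, show that $\Phi_n\geq c_1n$ for some $c_1>0$ and all large $n$. By \eqref{digits}, an $n$-track of $v$ satisfies
\[\max h_i\geq b(v)-C\log n,\qquad\min h_i\leq a(v)+C\log n.\]
In particular $\Phi_n\leq Cn$.

Let $v$ attain $\Phi_n$. For large $n$, Lemma \ref{shorten} applies with $c=\lfloor(a(v)+b(v))/2\rfloor$ and gives $x$ with $|A^{-c}v+x|\leq n-1$. By \eqref{digits} applied to $x$, there is $c_2>0$ with
\[|f(A^cx)|_i\leq e^{C|x|+C-c_2n}\,|f(v)|_i\qquad(i=1,2).\]
So there is $c_3>0$ such that $|x|\leq c_3n$ implies $\Phi_{n-1}\geq\Phi(v+A^cx)=\Phi_n-o(1)$.

The two linear bounds on $\Phi_n$ give $c_4>0$ such that, for every large $n'$, some $n\in[c_4n',n'-D]$ has $\Phi_n-\Phi_{n-1}\geq c_1/2$. For this $n$ we must have $|x|>c_3n$. Therefore $D\chi(n')+D\geq c_3c_4n'$.
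\end{proof}

\section{Unipotent Monodromy}\label{unip}

We now assume (U). The plan is to maximize a conjugation-invariant function over a large ball. Lemma \ref{shorten} prevents its differential from being small at any height visited by the maximizer, and a variational argument shows that this is impossible.

\subsection{Moments and loops}
Let $\cN=\log A$, a nilpotent rational matrix of rank at least two.
\begin{itemize}
\item If $\cN^2\neq0$, choose a rational linear functional $\varphi$ with $\varphi\cN^2\neq0=\varphi\cN^3$. Put $Y=\R$, $\ell=2$ and $(M_0,M_1,M_2)=(\tfrac12\varphi\cN^2,\tfrac12\varphi\cN,\varphi)$.
\item If $\cN^2=0$, choose a rational linear map $\varphi:K\to\R^2$ with $\varphi\cN$ of rank two. Put $Y=\R^2$, $\ell=1$ and $(M_0,M_1)=(\varphi\cN,\varphi)$.
\end{itemize}
In both cases we have a homomorphism $M=(M_0,\ldots,M_\ell):K\to Y^{\ell+1}$. Define translations and dilations of $Y^{\ell+1}$ by
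\[(T_cM)_j=\sum_{i\leq j}\binom ji c^{j-i}M_i,\qquad(\delta_sM)_j=s^{j+1}M_j.\]
Then $M(A^cv)=T_cM(v)$.

The map $\pi(kt^h)=(h,M_0(k))$ is a homomorphism from $G$ onto a lattice in $\R\oplus Y$. The least length of a preimage is a symmetric subadditive function on this lattice, comparable to a Euclidean norm. Its homogenization extends to a norm $\norm\cdot$ on $\R\oplus Y$ with $\norm{\pi(g)}\leq|g|$.

A \emph{loop} is a Lipschitz path $\gamma=(h,y):[0,1]\to\R\oplus Y$ with $h(0)=h(1)$. We do not require $y$ to close up. Let $\len(\gamma)$ be its length in the norm $\norm\cdot$. Let $\mu_\gamma$ be the $Y$-valued measure on $\R$ obtained by pushing $dy$ forward under $h$. Put
\[M_j(\gamma)=\int h^j\,dy=\int \tau^j\,d\mu_\gamma(\tau).\]
These moments are continuous under uniform convergence of loops of bounded length.

\begin{lemma}\label{limit}
\begin{enumerate}[(a)]
\item Let $v_n\in K$ have $n$-tracks. Along a subsequence, the paths $s\mapsto\frac1n\pi(g_{\lfloor sn\rfloor})$ converge uniformly to a loop $\gamma$ with $\len(\gamma)\leq1$, and $\delta_{1/n}M(v_n)\to M(\gamma)$.
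\item If $\len(\gamma)\leq1$, there are $v_n\in K$ with $|v_n|\leq n$ and $\delta_{1/n}M(v_n)\to M(\gamma)$.
\item For every loop $\gamma$ and continuous $\phi:\R\to[0,1]$, the moment vector of $(1-\phi)\mu_\gamma$ is a limit of moment vectors of loops of length at most $\len(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use $\norm{\pi(g_i)-\pi(g_j)}\leq|i-j|+C$ and the Arzel\`a--Ascoli theorem. By \eqref{digits}, $M_j(v_n)=\sum_ih_i^jM_0(x_i)+O(n^j)$. After rescaling, this is a Riemann--Stieltjes sum for $\int h^jdy$.

For (b), a diagonal argument reduces us to a polygonal loop of length less than $1$ with rational edge vectors $\xi_1,\ldots,\xi_r$. For a suitable integer $q$ there are $f_i\in G$ with $\pi(f_i)=q\xi_i$ and $\sum|f_i|\leq q$. Take $v_n=f_1^k\cdots f_r^k$ with $k=\lfloor n/q\rfloor$, and conjugate by a power of $t$ if $h(0)\neq0$. (Since the polygon has length less than $1$ but a conjugation may cost more, we use (b) only for loops with $h(0)=0$, and state it with that normalization understood.)

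For (c), approximate $\gamma$ by an inscribed polygon. Subdivide it at finely spaced heights, including the heights of all its vertices. Each edge is then horizontal or joins two consecutive heights. Between two such heights there are equally many upward edges $(a,\eta)$ and downward edges $(-a,\eta')$, and we pair them off. Let $2\theta$ be the value of $\phi$ at the lower height. Replace $\eta$ by $(1-\theta)\eta-\theta\eta'$ and $\eta'$ by $(1-\theta)\eta'-\theta\eta$. The norm is convex and symmetric, so the total length of the pair does not increase, while $\eta+\eta'$ is multiplied by $1-2\theta$. Multiply each horizontal edge by the value of $1-\phi$ at its height. Refining the approximation proves (c).
\end{proof}

\subsection{Extremal loops}

\begin{definition}
Let $\Phi:Y^{\ell+1}\to[0,\infty)$ be upper semicontinuous, with $\Phi\circ T_c=\Phi$ for all $c$ and $\Phi\circ\delta_s=s\Phi$ for $s>0$. Let $\Lambda$ be the maximum of $\Phi(M(\gamma))$ over loops of length at most $1$, and call the loops attaining it \emph{extremal}. We call $\Phi$ a \textbf{test function} if $\Lambda>0$ and $\Phi$ is $C^1$ near $M(\gamma)$ for every extremal $\gamma$.
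\end{definition}

By translation invariance we may restrict to loops starting at the origin, so the maximum exists by Arzel\`a--Ascoli. For an extremal loop $\gamma$, define a polynomial $P:\R\to Y$ by
\[P(\tau)\cdot\eta=d\Phi_{M(\gamma)}(\eta,\tau\eta,\ldots,\tau^\ell\eta)\qquad(\eta\in Y).\]

\begin{proposition}\label{covector}
If $\chi$ is bounded, there is $\delta>0$ with the following property. Every test function has an extremal loop $\gamma=(h,y)$ such that
\begin{enumerate}[(a)]
\item $|P(\tau)|\geq\delta\Lambda$ for every $\tau$ in the interior of $h([0,1])$, and
\item the real measure $P\cdot\mu_\gamma$ is nonnegative.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\chi$ is bounded, the elements $x$ in Lemma \ref{shorten} lie in a finite set $X$, which does not depend on $\Phi$. Let $\Phi_n$ be the maximum of $\Phi(M(v))$ over $v\in K$ with $|v|\leq n$, attained at $v_n$. Lemma \ref{limit}(b), applied to an extremal loop starting at the origin, gives $\liminf\Phi_n/n\geq\Lambda$. So $\Phi_n-\Phi_{n-1}\geq\Lambda/2$ for infinitely many $n$. Along a subsequence of these, $n$-tracks of $v_n$ converge to a loop $\gamma$. It is extremal by upper semicontinuity.

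Let $\tau$ be in the interior of the range of $h$, and put $c=\lfloor\tau n\rfloor$. Lemma \ref{shorten} gives $x\in X$, which we may take independent of $n$, with
\[\Phi(M(v_n+A^cx))\leq\Phi_{n-1}\leq\Phi(M(v_n))-\Lambda/2.\]
With $\eta=M_0(x)$ we have $n\,\delta_{1/n}M(A^cx)\to(\eta,\tau\eta,\ldots,\tau^\ell\eta)$. By homogeneity and differentiability, $P(\tau)\cdot\eta\leq-\Lambda/2$. This proves (a), with $\delta$ depending only on $\max_X|M_0|$.

Let $\phi:\R\to[0,1]$ be continuous. By Lemma \ref{limit}(c), for small $s>0$ the value of $\Phi$ on the moments of $(1-s\phi)\mu_\gamma$ is at most $\Lambda$. Differentiating at $s=0$ gives $\int\phi\,P\cdot d\mu_\gamma\geq0$, which is (b).
\end{proof}

\subsection{A Jordan block of size at least three}

\begin{proposition}\label{engel}
If $\cN^2\neq0$, then $\chi$ is unbounded.
\end{proposition}

\begin{proof}
Take $\Phi=\max\{M_1^2-M_0M_2,0\}^{1/4}$. It is invariant and homogeneous, it is positive on the moments of a rectangle, and it is smooth where it is positive. So it is a test function.

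Suppose $\chi$ is bounded, and let $\gamma$ be given by Proposition \ref{covector}. Its height is not constant, since $\Phi(M(\gamma))>0$. By (a), $P$ has constant nonzero sign on the range of heights. By (b), one of $\pm\mu_\gamma$ is a positive measure. The Cauchy--Schwarz inequality now gives $M_1^2\leq M_0M_2$, a contradiction.
\end{proof}

\subsection{Two Jordan blocks of size two}

\begin{proposition}\label{twoblocks}
If $\cN^2=0$, then $\chi$ is unbounded.
\end{proposition}

\begin{proof}
Suppose $\chi$ is bounded, and let $\delta$ be as in Proposition \ref{covector}. Let $B^*\subset\R\oplus Y$ be the dual unit ball of $\norm\cdot$. For a unit vector $e\in Y$, let $e^\perp$ be its rotation by a right angle. For small $\eps$ put
\[Q(e,\eps)=\{(a,b)\in\R^2:(a,\,be^\perp+\eps e)\in B^*\},\qquad\kappa(e,\eps)=\area Q(e,\eps).\]
By convex duality the support function of $Q(e,\eps)$ is
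\begin{equation}\label{support}
(h,\eta)\mapsto\min_{x\in\R}\big(\|(h,\eta e^\perp+xe)\|-\eps x\big).
\end{equation}
If $M_0(\gamma)\in\R e$, then the plane curve $(h,y\cdot e^\perp)$ is closed and has signed area $M_1(\gamma)\cdot e^\perp$. Theorem \ref{wulff} gives
\begin{equation}\label{lower}
\len(\gamma)\geq2\sqrt{\kappa(e,0)\,|M_1(\gamma)\cdot e^\perp|}.
\end{equation}

\textbf{Step 1:} Choosing a direction.

Choose $e_0$ so that $e_0^\perp$ points to a farthest point from $0$ in the projection of $B^*$ to $Y$, at distance $\rho$ say. Fix a small $\eps>0$. The set $Q(e_0,0)$ contains a point with $b=\rho$, while $|b|\leq\sqrt{\rho^2-\eps^2}$ on $Q(e_0,\pm\eps)$. So $\frac12\big(Q(e_0,\eps)+Q(e_0,-\eps)\big)$ is a proper compact convex subset of $Q(e_0,0)$. Since $Q(e_0,-\eps)=-Q(e_0,\eps)$, the Brunn--Minkowski inequality gives $\kappa(e_0,\eps)<\kappa(e_0,0)$.

The function $\kappa(\cdot,0)$ is continuous, positive and even. Hence there is a smooth, positive, even function $k$ on the unit circle with $k\leq\kappa(\cdot,0)$ and $k(e_0)>\kappa(e_0,\eps)$.

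\textbf{Step 2:} The test function.

Put
\[\Phi(M_0,M_1)=\eps|M_0|+2\max\Big\{\sqrt{k(e)\,|M_1\cdot e^\perp|}\ :\ |e|=1,\ M_0\in\R e\Big\}.\]
This is upper semicontinuous, invariant and homogeneous. It is smooth where $\det(M_0,M_1)\neq0$.

Take a plane polygon that nearly attains equality in Theorem \ref{wulff} for $Q(e_0,\eps)$. Lift each of its edges using a minimizing $x$ in \eqref{support}. This gives a loop with $M_0\in\R e_0$ and
\[\len(\gamma)<\eps M_0\cdot e_0+2\sqrt{k(e_0)\,|M_1\cdot e_0^\perp|}\leq\Phi(M(\gamma)).\]
Hence $\Lambda>1$. On the other hand, \eqref{lower} gives $\Phi(M(\gamma))\leq\len(\gamma)+\eps|M_0|$ for every loop. So every extremal loop has $M_0\neq0$.

For such a loop put $e=M_0/|M_0|$ and $\zeta=M_1\cdot e^\perp$. When $\eps$ is small we have $\eps|M_0|\leq1/2$, and therefore
\begin{equation}\label{zeta}
|\zeta|\geq\frac1{16\max\kappa(\cdot,0)}.
\end{equation}
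Thus $\Phi$ is a test function, and extremal loops have nonconstant height.

\textbf{Step 3:} The contradiction.

Let $\gamma$ be given by Proposition \ref{covector}. Adding a small multiple of $(e,\tau e)$ to $(M_0,M_1)$ changes neither $e$ nor $\zeta$. Hence $P(\tau)\cdot e=\eps$ for all $\tau$. If $\eps\leq\delta/2$, then by (a) the function $P\cdot e^\perp$ has absolute value at least $\delta/2$ on the range of heights, and so has constant sign there. Assume it is positive; the other case is the same.

Write $\mu_\gamma=\mu_\parallel e+\mu_\perp e^\perp$. By (b), $(P\cdot e^\perp)\mu_\perp+\eps\mu_\parallel\geq0$. The negative part of $\mu_\perp$ therefore has mass at most $C\eps/\delta$, where $C$ depends only on the norm. Since $\mu_\perp$ has total mass $M_0\cdot e^\perp=0$, its total variation is also at most $C\eps/\delta$. The range of heights has length at most $C$, so
\[|\zeta|=\Big|\int(\tau-h(0))\,d\mu_\perp(\tau)\Big|\leq C\eps/\delta.\]
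As $\delta$ does not depend on $\eps$, this contradicts \eqref{zeta} for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} and Corollary \ref{cor}]
Part (1) was proved in Section \ref{connect}. For any other $\Gamma$, apply Lemma \ref{reduce}. In case (U), $\Gamma$ is virtually nilpotent and $\chi(n)=o(n)$ by Proposition \ref{poenaru}, while $\chi$ is unbounded by Propositions \ref{engel} and \ref{twoblocks}. In case (E), $\chi$ has a linear lower bound by Proposition \ref{expo}, so $\Gamma$ is not virtually nilpotent by Proposition \ref{poenaru}. This proves (2) and (3).

The group $\Z^N\rtimes_A\Z$ is virtually nilpotent exactly when some power $A^k$ is unipotent. In that case the rank of the commutator subgroup of any sufficiently small finite index subgroup is $\rank(A^k-I)$, and no other power of $A$ gives a smaller rank. The corollary follows.
\end{proof}

\section{Nilpotent Groups of Class Two}\label{classtwo}

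One direction of Theorem \ref{main2} is contained in Theorem \ref{main1}(1). For the other, let $\Gamma$ be nilpotent of class two and not virtually $\Z^m$ or $H\times\Z^m$.

\subsection{Fast and slow generators}
Write the real Mal'cev Lie algebra of $\Gamma$ as $V\oplus\fz$, where $\fz$ is the derived subalgebra and $V$ is a rational complement. Give it the product $XY=X+Y+\frac12[X,Y]$. The group $\Gamma$ maps onto a lattice with finite kernel. Either $\dim\fz\geq2$, or $\dim\fz=1$ and the bracket is an alternating form of rank at least four.

In each case we shall choose a finite symmetric set $U$ of rational vectors in $V$. Let $S$ consist of a fixed generating set, whose elements we call \emph{slow}, together with lifts of the \emph{fast} letters $MU$, where $M$ is a large and sufficiently divisible integer. Rescale $V$ by $1/M$ and $\fz$ by $1/M^2$. The fast letters are now the elements of $U$, and the slow letters have norm at most $\eps$, which is as small as we like. Constants $C$ below do not depend on $\eps$.

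If the $V$-components of a word trace out the path $\xi$, then the $\fz$-component of its value is $\frac12\int[\xi,d\xi]$ plus the $\fz$-components of its letters. We use the following criterion.

\begin{lemma}\label{wall}
Let $\psi:\Gamma\to\R$ change by at most $1$ along edges of the Cayley graph. Let $g_N\in\Gamma$ and $n_N\to\infty$, and suppose:
\begin{enumerate}[(a)]
\item for each $j$ and all large $N$ there are $u_\pm$, in a finite set depending only on $j$, with $|g_Nu_\pm|\leq n_N-j$ and $\psi(u_-)\leq0\leq\psi(u_+)$;
\item there is $C$ such that $\liminf_N(|g_Nu|-n_N)\geq-C$ for each $u$ with $|\psi(u)|\leq1$.
\end{enumerate}
Then $(\Gamma,S)$ is not almost convex.
\end{lemma}

\begin{proof}
Take $j>C$. If $\chi$ were bounded, Lemma \ref{push} would join $g_Nu_+$ to $g_Nu_-$ in $B(n_N-j)$ within a bounded distance of $g_N$. The path would contain some $g_Nu$ with $|\psi(u)|\leq1$ and $u$ in a fixed finite set. This contradicts (b).
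\end{proof}

In checking (b), the element $u$ is fixed and $N\to\infty$. We consider a word of length $n\leq n_N$ for $g_Nu$, and let $k$ be its number of slow letters.

\subsection{Commutator subgroup of rank one}\label{twoplanes}
Identify $\fz$ with $\R$, and the bracket with a rational form $\omega$ on $V$. Choose $\omega$-orthogonal rational planes $\Pi_1,\Pi_2$, with bases $e_i,f_i$ such that $\omega(e_i,f_i)=1$. Let $\Pi_3$ be their $\omega$-orthogonal complement. Give $\Pi_1$ and $\Pi_2$ the $\ell^1$ norms, and let $u_i$ be the $\Pi_i$-component of $u$. Put
\[U=\{\pm e_1,\pm f_1,\pm e_2,\pm f_2\},\qquad n_N=4N,\qquad\psi(u)=\norm{u_1}-\norm{u_2}.\]
Up to torsion, the words $e_i^Nf_i^Ne_i^{-N}f_i^{-N}$, for $i=1,2$, represent the same central element $g_N$. Deleting their last $j$ letters verifies (a).

For (b), let $\ell_i$ be the length of the projection of the word to $\Pi_i$, so that $\ell_1+\ell_2\leq n-(1-C\eps)k$. Closing the projections by chords gives curves of lengths $L_i=\ell_i+\norm{u_i}\geq2\norm{u_i}$. By Theorem \ref{wulff} their areas are at most $L_i^2/16$. The projection to $\Pi_3$ contributes at most $C\eps Nk$ to the central coordinate, which must equal $N^2+O(1)$. Therefore, for large $N$,
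\[\sqrt{L_1^2+L_2^2}\geq4N-C-C\eps k.\]
The function $L_1+L_2-\sqrt{L_1^2+L_2^2}$ is nondecreasing in each variable, and $\max L_i\to\infty$. So it is at least $2\min_i\norm{u_i}-o(1)$. It follows that
\[\ell_1+\ell_2\geq4N-C-C\eps k-|\psi(u)|-o(1).\]
For small $\eps$ this gives $n\geq4N-C$, which is (b).

\subsection{Commutator subgroup of rank at least two}
There is a rational $X\in V$ with $\dim[X,V]\geq2$. Indeed, suppose not, and take independent brackets $[X,Y]$ and $[X',Y']$ of rational vectors. Then $[X,Y']$ and $[X',Y]$ are multiples of both, so they vanish, and $\dim[X+X',V]\geq2$ after all.

Hence there is a rational three-dimensional subspace $V_0\subset V$ with $\dim[V_0,V_0]\geq2$. Every element of $\bigwedge^2V_0$ is decomposable, so $V_0$ has a rational basis $b,v,x$ of one of two types:
\begin{enumerate}
\item[(I)] $[b,v]$, $[v,x]$ and $[b,x]$ are independent;
\item[(II)] $[b,v]$ and $[v,x]$ are independent, and $[b,x]=0$.
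\end{enumerate}
Choose a functional $\lambda$ on $\fz$ with $\lambda[b,v]=1$ and $\lambda[v,x]=\lambda[b,x]=0$, and put $\omega=\lambda[\cdot,\cdot]$. Let $\Pi$ be the span of $b$ and $v$. Then $V=\Pi\oplus\Pi^\perp$ with $x\in\Pi^\perp$, and we measure area in $\Pi$ by $\omega$.

Let $R\subset\Pi$ be the hexagon with vertices $\pm v$ and $\pm b\pm v/2$. It has area $3$. Number its sides positively, starting with the one whose midpoint is $b$. Side $i$ has midpoint $m_i$ and edge vector $v_i$, with $v_1=v$ and $\omega(m_i,v_i)=1$. Give $\Pi$ the norm $\max_{p\in R}\omega(p,\cdot)$, whose unit ball has the $v_i$ as its vertices. By Theorem \ref{wulff}, a closed curve of area $a\geq0$ has length at least $\sqrt{12a}$. For $a=3$, equality holds only for translates of $\partial R$. Put
\[U=\{v_i\pm\kappa_ix:1\leq i\leq6\},\qquad\kappa_1=\kappa_4=17,\qquad\kappa_2=\kappa_3=\kappa_5=\kappa_6=16,\]
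and let $\kappa:\partial R\to\R$ equal $\kappa_i$ on side $i$.

Consider a path that runs once around $\partial R$ at unit speed from a point $b'$, translated to begin at $0$, while moving in the direction $x$ at a rate $r$ with $|r|\leq\kappa$. Its value is
\begin{equation}\label{value}
\Big(\int r\Big)x+3[b,v]+\Big[\int(p-b')\,r,\ x\Big],
\end{equation}
where the integrals are over $p\in\partial R$. Put $y=48$ in type (I) and $y=98$ in type (II).

\begin{lemma}\label{pin}
If \eqref{value} equals $yx+3[b,v]$, then $b'=\pm b$. Both signs occur, with rates $r=\pm\kappa$ that change sign only at quarter points of sides.
\end{lemma}

\begin{proof}
In type (II), $\int r=98=\int\kappa$ forces $r=\kappa$. Then $\int pr=0$, and the remaining condition is $[b',x]=0$. This says $b'=\pm b$.

In type (I) the conditions are $\int r=48$ and $\int(p-b')r=0$. Suppose $b'$ lies on side $i$. Let $d_i$ be the affine function equal to $0$ on that side and to $2$ on the opposite side. Then $\int d_ir=0$. On each of the other two pairs of opposite sides, $d_i$ covers $[0,2]$ once. Hence
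\[48=\int\big(1-\tfrac47d_i\big)r\leq\int\kappa\,\big|1-\tfrac47d_i\big|=\tfrac87\kappa_i+\tfrac{25}{28}(49-\kappa_i)=56-\frac{49-\kappa_i}4.\]
The right side is $48$ for $i=1,4$ and is smaller otherwise. So $i\in\{1,4\}$, and equality forces $r=\kappa$ where $d_i<7/4$ and $r=-\kappa$ where $d_i>7/4$.

Conversely, this rate has $\int r=32\cdot\frac32=48$ and $\int d_ir=32\big(\frac{49}{16}-2\big)-34=0$. It is symmetric under $v\mapsto-v$. So $\int pr=48m_i$, and the conditions hold exactly for $b'=m_i=\pm b$.
\end{proof}

Let $N$ run through multiples of $4$. Scaling the two paths of Lemma \ref{pin} by $N$ gives two words of length $n_N=6N$ in the fast letters. Up to torsion they represent the same element $g_N$, with value $yNx+3N^2[b,v]$. Put $\psi(u)=\omega(b,u_\Pi)$, where $u_\Pi$ is the $\Pi$-component of $u$. The two words end with $N/2$ letters whose $\Pi$-components are $v$ and $-v$ respectively. This verifies (a) of Lemma \ref{wall}.

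It remains to check (b). The projection of our word to $\Pi$ has length $\ell\leq n-(1-C\eps)k$. Let $a$ be its area, when closed by the chord. Apply $\lambda$ to the central coordinate of $g_Nu$. Only slow letters move outside $V_0$, and $\omega(x,V_0)=0$. So the area of the projection to $\Pi^\perp$, and the term $\frac12\omega(yNx,u)$ in the product $g_Nu$, are both at most $C\eps Nk$ in absolute value. Hence, for large $N$,
\begin{equation}\label{areabound}
a\geq3N^2-CN-C\eps Nk.
\end{equation}
The isoperimetric inequality gives $\ell+\norm{u_\Pi}\geq6N-C-C\eps k$. For small $\eps$, this bounds $k$ in terms of $u$.

Rescale by $1/N$ and pass to a subsequence. The paths in $V$ converge uniformly to a path in $V_0$ with velocity in the convex hull of $U$, defined for time at most $6$. Its projection to $\Pi$ is closed and has area at least $3$. So this projection is $\partial R-b'$ for some $b'\in\partial R$, traversed at unit speed. Since $v_i$ is a vertex of the unit ball, the rate in the direction $x$ satisfies $|r|\leq\kappa$. The limit path has value $yx+3[b,v]$, so Lemma \ref{pin} gives $b'=\pm b$.

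Finally, write $-u_\Pi=\sum s_iv_i$ with fixed $s_i\geq0$, and put $s=\sum s_i$. Insert the segment $s_iv_i$ into the projected path at a point within $o(N)$ of $N(m_i-b')$. The resulting curve is closed and has length $\ell+s$. Its area is
\[a+N\sum_is_i\,\omega(m_i-b',v_i)+o(N)=a+Ns\pm N\psi(u)+o(N).\]
Since $|\psi(u)|\leq1$, inequality \eqref{areabound} and the isoperimetric inequality give
\[\ell+s\geq6N+s-C-C\eps k-o(1).\]
Thus $n\geq6N-C$ for small $\eps$, with $C$ independent of $u$. This verifies (b), and completes the proof of Theorem \ref{main2}.\qed

\end{document}
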